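\documentclass[a4paper,english]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cof}{\operatorname{cof}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\ult}{\operatorname{Ult}}
\newcommand{\hull}{\operatorname{Hull}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LCC}{(\aleph_{\omega+1},\aleph_{\omega+2},\ldots)
  \twoheadrightarrow(\aleph_1,\aleph_2,\ldots)}

\begin{document}

\title{Projective determinacy from long Chang's Conjecture without mouse reflection}
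\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adolf derived projective determinacy from $\LCC$ and the GCH. We give a
shorter proof, which needs neither mouse reflection nor a variant of the
covering argument. We enlarge a Chang structure until it includes the set
over which the core model is built. This destroys its pattern of
cardinalities but preserves its pattern of cofinalities, and the
cofinalities turn out to be enough.
\end{abstract}

\section{Introduction}

We write $\LCC$ if every structure on $\aleph_{\omega+\omega}$ in a countable
language has a substructure $X$ such that
$\card(X\cap\aleph_{\omega+m})=\aleph_m$ whenever $1\leq m<\omega$. The
classical Chang's Conjecture prescribes the size of a substructure at two
cardinals, and this ``long'' version does so at infinitely many. Adolf
\cite{Adolf} proved the following theorem under the GCH. We use only one
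consequence of the GCH.

\begin{thm}\label{main}
Suppose that $\LCC$ holds and that $\aleph_{\omega+\omega}$ is a strong limit
cardinal. Then $M_n^\#(A)$ exists for all $n<\omega$ and all bounded
$A\subseteq\aleph_{\omega+\omega}$. Consequently, projective determinacy is
true in $V$ and in each extension of $V$ by a forcing of size less than
$\aleph_{\omega+\omega}$.
\end{thm}

Adolf's proof and ours both go by induction on $n$. If $M^\#_{n+1}(A)$ does
not exist, one forms the core model $K(A)$ and collapses it along a hull.
Adolf takes the hull to be a Chang structure, and uses its cardinalities to
find infinitely many drops on one branch of an iteration tree. When $A$ is
large the collapse moves $A$, so the collapsed model cannot be compared with
$K(A)$. He therefore climbs by mouse reflection from subsets of $\aleph_1$ to
subsets of $\aleph_\omega$, and then to bounded subsets of
$\aleph_{\omega+\omega}$. For this he reworks the sixfold induction of
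Mitchell, Schimmerling and Steel \cite{MSS} with $M^\#_{n+1}$ in place of the
core model.

We instead add to the Chang structure all ordinals below a suitable
$\lambda\geq\sup A$. Then $A$ is not moved, so every $A$ can be treated
directly. The hull also becomes closed enough for the ordinary covering
machinery to apply. Its cardinalities no longer carry any information, but its
trace on $\aleph_{\omega+m}$ still has cofinality $\aleph_m$ for large $m$. By
weak covering, the cofinalities of the successor cardinals of the collapsed
core model tend to $\aleph_\omega$. We show that along the main branch of the
comparison they are eventually constant, whether or not that branch drops.
Besides mouse reflection, this removes the use of square principles in
\cite{Adolf}, and the adaptation of \cite{MSS} to hulls that are only partly
closed.

The tools are not new. The enlargement rests on a lemma of Baumgartner
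\cite{Baumgartner}. Hulls with divergent cofinalities were studied by Adolf,
Cox and Welch \cite{ACW}, who work below $0^\P$ and with iterations that drop.
Lemmas \ref{sound}, \ref{project} and \ref{diverge} and Case 2 of Lemma
\ref{constant} follow their arguments; they credit the one in Lemma
\ref{project} to Magidor. Lemma \ref{closed} uses an induction that also
appears in \cite{Adolf}, and Lemma \ref{weasel} is a version of
\cite[Lemma 2.3]{MiSc}. We prove all of these below. What we add is the choice
of hull, together with the observation that a branch without drops need not be
excluded, since it too yields a constant cofinality.

\subsection{Fine structure basics}

Throughout, $\Omega:=\aleph_{\omega+\omega}$ and
$\lambda_m:=\aleph_{\omega+m}$. Cofinalities and cardinalities are computed in
$V$. For a set $x$ of ordinals, $\cof(x)$ is the cofinality of its order type.

Premice are those of \cite{FSIT,Outline}, built over a set $A$ of ordinals.
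Their hulls always include $\sup A\cup\{A\}$, and the fine structure of a type
III premouse is that of its squash. We write $\cM\|\xi$ for the level of $\cM$
of height $\xi$ without its top extender. If $\eta$ is the largest cardinal of
$\cM$, then $(\eta^+)^\cM$ is the height of $\cM$. We write $M_n^\#(A)$ for the
least sound active premouse over $A$ that is not $n$-small and whose countable
elementary substructures are $(\omega_1+1)$-iterable. Thus $M_0^\#(A)$ is
$A^\#$. Determinacy enters only through the following known facts; see
\cite{MaSt,MSW} for the first and \cite{CMI,Schlicht} for the second.

\begin{thm}\label{pd}
\begin{enumerate}
\item[(a)] If $M_n^\#(x)$ exists for all $n<\omega$ and all reals $x$, then
projective determinacy holds.
\item[(b)] If $M_n^\#(A)$ exists for all $n<\omega$ and all bounded
$A\subseteq\Omega$, then the hypothesis of (a) holds in every extension by a
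forcing of size less than $\Omega$.
\end{enumerate}
\end{thm}

Let $\cT$ be a normal iteration tree on a passive premouse satisfying
$\mathrm{ZFC}^-$, with models $\cM_\alpha$ for $\alpha\leq\theta$, extenders
$E_\alpha$ and embeddings $\iota_{\alpha,\beta}$. A \emph{drop} is a drop in
model or in degree. With $\nu(E)$ the natural length of $E$, put
\[
\alpha(\eta):=\text{the least $\alpha$ such that $\alpha=\theta$ or
$\eta<\nu(E_\alpha)$.}
\]
So the extenders used before stage $\alpha(\eta)$ have all their generators
below $\eta$. We use three basic properties of normal trees
\cite{FSIT,Outline}.
\begin{itemize}
\item[(T1)] Suppose that $\alpha<_\cT\theta$ and that $(\alpha,\theta]_\cT$ has
no drop. Let $\eta=\crit(\iota_{\alpha,\theta})$, and let $d$ be the degree of
$\theta$. Then $\alpha=\alpha(\eta)$, $\eta$ is a cardinal of $\cM_\theta$, and
$(\eta^+)^{\cM_\alpha}=(\eta^+)^{\cM_\theta}$. Moreover
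$\eta<\rho_d(\cM_\alpha)$, and $\iota_{\alpha,\theta}$ maps
$\rho_d(\cM_\alpha)$ cofinally into $\rho_d(\cM_\theta)$.
\item[(T2)] If $\alpha=\alpha(\eta)$ has degree $d$ and $[0,\alpha]_\cT$ drops,
then $\cM_\alpha$ is $d$-sound and
$\cM_\alpha=\hull^{\cM_\alpha}_{d+1}(\eta\cup\{q\})$ for some $q$.
\item[(T3)] If $\alpha=\alpha(\eta)$ and $[0,\alpha]_\cT$ does not drop, then
each element of $\cM_\alpha$ has the form $\iota_{0,\alpha}(f)(a)$ with
$f\in\cM_0$ and $a\in[\eta]^{<\omega}$.
\end{itemize}

Recall that two limit ordinals have the same cofinality if there is a
nondecreasing cofinal map from one into the other.

\begin{lemma}\label{sound}
Let $\cN$ be $d$-sound, and let $\eta$ be a cardinal of $\cN$ with
$\sup A\leq\eta<\rho_d(\cN)$. If $\cN=\hull^\cN_{d+1}(\eta\cup\{q\})$ for some
$q$, then $\cof((\eta^+)^\cN)=\cof(\rho_d(\cN))$.
\end{lemma}

\begin{proof}
Let $\gamma=(\eta^+)^\cN$ and $\rho=\rho_d(\cN)$. Then $\gamma\leq\rho$, and we
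may assume $\gamma<\rho$. The $d$-th reduct $R$ of $\cN$ is an amenable
structure of height $\rho$, and it is the $\Sigma_1$ hull of $\eta\cup\{q'\}$
for some $q'\in R$. For $\xi<\rho$ let $x_\xi$ be the set of ordinals below
$\gamma$ that the $\Sigma_1$ Skolem function of $R$ produces from
$\eta\cup\{q'\}$ with a witness in the $\xi$-th level of the $S$-hierarchy of
$R$. By amenability, $x_\xi$ belongs to $R$ and has size at most $\eta$ there.
Hence $\xi\mapsto\sup x_\xi$ is a nondecreasing cofinal map from $\rho$ into
$\gamma$.
\end{proof}

\begin{lemma}\label{project}
Let $\cM$ be a premouse such that $\cM\|\delta$ has no largest cardinal.
Suppose that, for some $d$, some $\cN\trianglelefteq\cM$ of height at least
$\delta$ is $(d+1)$-sound with $\rho_{d+1}(\cN)<\delta$. Then all sufficiently
large successor cardinals of $\cM\|\delta$ have the same cofinality.
\end{lemma}

\begin{proof}
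Minimize first $\cN$ and then $d$. Proper initial segments of $\cN$ are sound,
so none of height at least $\delta$ projects below $\delta$. Thus the cardinals
of $\cM\|\delta$ are cardinals of $\cN$. It follows that
$\rho_0(\cN)\geq\delta$, and so $\rho_d(\cN)\geq\delta$ by the choice of $d$.
Now Lemma \ref{sound} applies to $\cN$ and every sufficiently large cardinal
$\eta$ of $\cM\|\delta$.
\end{proof}

Section 2 constructs the hulls, Section 3 passes from $M_n^\#$ to
$M_{n+1}^\#$, and Section 4 starts the induction and concludes the proof.

\section{Basic facts about divergent structures}

From now on we assume the hypotheses of Theorem \ref{main}. Fix a bounded
$A\subseteq\Omega$. As $\Omega$ is a strong limit, we can fix $k\geq1$ such
that $\lambda:=\lambda_k$ satisfies $A\subseteq\lambda$ and
$\lambda^{\aleph_0}=\lambda$. Note that each $\lambda_m$ belongs to every
elementary substructure of $H_{\Omega^+}$.

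\begin{definition}
A structure $Y\prec H_{\Omega^+}$ is \emph{divergent} if
$\lambda\cup\{A\}\subseteq Y$, $\card(Y)=\lambda$, and
$\cof(Y\cap\lambda_m)=\aleph_m$ for all $m>k$.
\end{definition}

The next lemma is our only use of long Chang's Conjecture.

\begin{lemma}\label{exist}
Every $p\in H_{\Omega^+}$ belongs to a divergent structure.
\end{lemma}

\begin{proof}
Apply the hypothesis to the structure on $\Omega$ induced by a set of Skolem
functions for $(H_{\Omega^+};\in,A,p)$ that is closed under composition. Taking
a Skolem hull, we get $X\prec H_{\Omega^+}$ of size $\aleph_\omega$ with
$A,p\in X$ and $\card(X\cap\lambda_m)=\aleph_m$ for all $m\geq1$. If $m\geq2$
and $\xi\in X\cap\lambda_m$, then $X$ contains an injection of $\xi$ into
$\lambda_{m-1}$, so $\card(X\cap\xi)\leq\aleph_{m-1}$. Hence $X\cap\lambda_m$
has order type $\aleph_m$. Put
\[
Y:=\{f(\xi): f\in X\text{ is a function with domain }\lambda,\ \xi<\lambda\}.
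\]
Then $X\cup\lambda\subseteq Y$ and $\card(Y)=\lambda$. Finitely many ordinals
below $\lambda$ can be coded by one, and $X$ contains functions on $\lambda$
that choose witnesses to existential formulas. So $Y\prec H_{\Omega^+}$ by the
Tarski--Vaught test. Finally let $m>k$. Since $\lambda_m$ is regular,
$\sup(\ran(f)\cap\lambda_m)\in X\cap\lambda_m$ for each $f$ as above. Thus
$X\cap\lambda_m$ is cofinal in $Y\cap\lambda_m$.
\end{proof}

\begin{lemma}\label{closed}
Let $Y$ be divergent, and let $\chi\in(\lambda,\Omega)$ be a cardinal. Then
$Y\cap H_\chi$ is an elementary substructure of $H_\chi$ that is closed under
countable sequences.
\end{lemma}

\begin{proof}
We show by induction on $m\geq k$ that each countable
$x\subseteq Y\cap\lambda_m$ is in $Y$. For $m=k$ this holds because
$\lambda^{\aleph_0}=\lambda\subseteq Y$. For $m>k$ the cofinality of
$Y\cap\lambda_m$ is uncountable, so $x\subseteq\xi$ for some
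$\xi\in Y\cap\lambda_m$. Take an injection $f:\xi\to\lambda_{m-1}$ in $Y$. Then
$f[x]\in Y$ by induction, and so $x\in Y$. The lemma follows, since $Y$
contains $H_\chi$ and an injection of $H_\chi$ into some $\lambda_m$.
\end{proof}

Given a divergent $Y$, let $\sigma:H_Y\to H_{\Omega^+}$ be the inverse of its
transitive collapse, and put
\[
\kappa:=\crit(\sigma)=Y\cap\lambda^+,\qquad
\delta_m:=\sigma^{-1}(\lambda_m),\qquad
\delta:=\sigma^{-1}(\Omega)=\sup_m\delta_m .
\]
Then $\sigma(A)=A$ and $\lambda<\kappa<\delta<\lambda^+$.

Say that a premouse $K$ over $A$ of height $\Omega$ has \emph{weak covering} if
$\cof((\eta^+)^K)\geq\card(\eta)$ for all cardinals $\eta\geq\lambda^+$ of $K$.

\begin{lemma}\label{diverge}
Suppose that $K$ has weak covering and that $Y$ is divergent with $K\in Y$. Let
$K_Y:=\sigma^{-1}(K)$. Then for each $\tau$, the successor cardinals of $K_Y$
of cofinality $\tau$ are bounded in $\delta$.
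\end{lemma}

\begin{proof}
Let $m>k$, let $\eta\geq\delta_m$ be a cardinal of $K_Y$, and let
$\gamma=(\sigma(\eta)^+)^K$. By weak covering, $\cof(\gamma)=\lambda_l$ for some
$l\geq m$. An increasing cofinal map $\lambda_l\to\gamma$ that lies in $Y$
sends $Y\cap\lambda_l$ cofinally into $Y\cap\gamma$. Therefore
\[
\cof((\eta^+)^{K_Y})=\cof(Y\cap\gamma)=\aleph_l\in[\aleph_m,\aleph_\omega).
\]
No $\tau$ lies in all of these intervals.
\end{proof}

\section{Towards one more Woodin cardinal}

In this section we suppose that $M_n^\#(B)$ exists for all bounded
$B\subseteq\Omega$ but that $M_{n+1}^\#(A)$ does not exist, and we derive a
contradiction. We first state what we use from general core model theory.

\begin{thm}[The core model]\label{core}
There are a premouse $K$ over $A$ of height $\Omega$ and, for all sufficiently
large $m$, soundness witnesses $W_m\in H_\Omega$ for $K\|\lambda_m$, with the
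following properties.
\begin{enumerate}
\item[(a)] $W_m\|\lambda_m=K\|\lambda_m$, and $W_m$ is iterable for normal
trees in $H_\Omega$. Its strategy chooses the unique cofinal branch whose
$\mathcal{Q}$-structure is an initial segment of $M_n^\#$ of the common part
model.
\item[(b)] $K$ has weak covering.
\item[(c)] Let $\zeta<\lambda_m$ be a cardinal of $K$, and let $j:W_m\to\cS$ be
the ultrapower map of a possibly long extender of length $\zeta$. Suppose that
$\cS$ agrees with $W_m$ below $(\zeta^+)^\cS$ and that the phalanx
$\langle\langle W_m,\cS\rangle,\zeta\rangle$ is iterable. Then its coiteration
with $W_m$ ends in a common model $Q$, which lies above $\cS$, and neither main
branch drops. The branch embeddings $i:W_m\to Q$ and $\pi:\cS\to Q$ satisfy
$\pi\restr\zeta=\id$ and $i\restr\lambda_m=(\pi\circ j)\restr\lambda_m$.
\end{enumerate}
\end{thm}

Part (a) is the core model dichotomy, with the local core models of Jensen and
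Steel \cite{CMIP,JS}. Part (b) is the weak covering theorem of \cite{MSS}; note
that all cardinals in $(\lambda,\Omega)$ are countably closed. Part (c) is
Steel's phalanx comparison, see the proof of \cite[Theorem 8.6]{CMIP} and
\cite[\S3]{MSS}. Its last equation comes from the definability property of
$W_m$.

\begin{thm}[Mitchell--Schimmerling--Steel]\label{mss}
Let $m$ be sufficiently large, and let $\chi<\Omega$ be a regular cardinal that
is sufficiently large relative to $W_m$. Let $Z\prec H_\chi$ have size
$\lambda$, be closed under countable sequences, and include
$\lambda\cup\{A,W_m\}$. Let $\sigma$ be the inverse of its transitive collapse,
and let $\sigma(\bar W,\delta_m)=(W_m,\lambda_m)$.
\begin{enumerate}
\item[(1)] The coiteration of $W_m$ and $\bar W$ reaches agreement below
$\delta_m$ without using an extender on the $\bar W$-side. Let $\cT_m$ be the
tree on $W_m$ up to that stage.
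\item[(2)] Let $\eta>\crit(\sigma)$ be a cardinal of $\bar W$ with
$\gamma:=(\eta^+)^{\bar W}<\delta_m$, and let $\alpha=\alpha(\eta)$ in $\cT_m$.
Suppose that $[0,\alpha]_{\cT_m}$ does not drop and that
$(\eta^+)^{\cM_\alpha}=\gamma$. Then
$\cS:=\ult(\cM_\alpha;\sigma\restr\bar W\|\gamma)$ is wellfounded, and the
phalanx $\langle\langle W_m,\cS\rangle,\sigma(\eta)\rangle$ is iterable.
\end{enumerate}
\end{thm}

These are the first two of the six statements proved in \cite[\S3]{MSS}, the
second restricted to weasels. See also \cite{MiSc} and the summary in
\cite[Chapter 2]{SZ}. The hulls in those papers are also taken cofinal in a
particular ordinal, which matters for their applications but not for the proof
of (1) and (2).

\begin{remark}
The sources for Theorems \ref{core} and \ref{mss} are written for the core
model below one Woodin cardinal. We use them in the customary relativized form:
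over $A$, with $M_n^\#$ supplying the $\mathcal{Q}$-structures as in
\cite{FMS,GSS}, and with thick sets in the sense of \cite{JS}. This is also the
form behind weak covering for $K(A)$ in \cite{Adolf}. The relativization
requires $\sigma$ to fix $A$ and its elements, and our hulls are chosen so that
it does.
\end{remark}

By Lemma \ref{exist}, fix a divergent $Y$ containing $K$ and the sequence of
the $W_m$. Let $\sigma$, $\kappa$, $\delta_m$, $\delta$ and $K_Y$ be as in
Section 2. By Lemma \ref{closed}, Theorem \ref{mss} applies to each $W_m$ with
$Z=Y\cap H_\chi$. The embedding there is a restriction of our $\sigma$, so
$\bar W\|\delta_m=K_Y\|\delta_m$. Put $N:=K\|\lambda^+$.

\begin{lemma}\label{tree}
Regarded as trees on $N$, the $\cT_m$ are initial segments of one normal tree
$\cT$, whose last model $\cM_\theta$ satisfies $\cM_\theta\|\delta=K_Y$. Either
$\cT=\cT_m$ for some $m$, or $\theta$ is a limit ordinal and
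$\sup_{\beta<\theta}\nu(E_\beta)=\delta$.
\end{lemma}

\begin{proof}
The extenders of $\cT_m$ have lengths below $\delta<\lambda^+$, and $\lambda^+$
is a regular cardinal of $W_m$. So $\cT_m$ can be regarded as a tree on $N$. At
successor steps it uses the extender at the least disagreement with $K_Y$. At
limit steps its branch is determined by a $\mathcal{Q}$-structure of size at
most $\lambda$. Neither rule depends on $m$, so $\cT_{m+1}$ extends $\cT_m$.

If the $\cT_m$ are eventually equal, let $\cT$ be their eventual value.
Otherwise their union has limit length, and the lengths of its extenders are
cofinal in $\delta$. So are their natural lengths, because $\delta$ is a limit
of cardinals of $K_Y$. The union has size at most $\lambda$, so by Theorem
\ref{core}(a) we can add a cofinal wellfounded branch to obtain $\cT$. In both
cases $\cM_\theta$ agrees with $K_Y$ below every $\delta_m$.
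\end{proof}

From now on $\cM_\alpha$, $\iota_{\alpha,\beta}$ and $\alpha(\eta)$ refer to
$\cT$.

\begin{lemma}\label{weasel}
Let $\eta>\kappa$ be a cardinal of $K_Y$, and let $\alpha=\alpha(\eta)$.
Suppose that $[0,\alpha]_\cT$ does not drop and that
$(\eta^+)^{\cM_\alpha}=(\eta^+)^{K_Y}$. Then $\iota_{0,\alpha}$ has a critical
point $\mu<\eta$, and $\iota_{0,\alpha}(\mu)\geq\eta$.
\end{lemma}

\begin{proof}
Take a large $m$ with $(\eta^+)^{K_Y}<\delta_m$. Then $\cT_m$ has the same
value of $\alpha(\eta)$, and in this proof we regard it as a tree on $W_m$. Let
$\tilde\sigma:\cM_\alpha\to\cS$ be the ultrapower map from Theorem
\ref{mss}(2). It agrees with $\sigma$ below $(\eta^+)^{K_Y}$. Put
$\zeta=\sigma(\eta)$ and $j=\tilde\sigma\circ\iota_{0,\alpha}$. Then $\cS$
agrees with $W_m$ below $(\zeta^+)^\cS$, and by (T3) every element of $\cS$ is
$j(f)(a)$ for some $f\in W_m$ and $a\in[\zeta]^{<\omega}$. So Theorem
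\ref{core}(c) provides embeddings $i$ and $\pi$.

Since $j(\kappa)\geq\sigma(\kappa)>\kappa$, the map $j$ has a critical point
$\mu\leq\kappa$. As $\pi\restr\zeta=\id$ and $i$ agrees with $\pi\circ j$ below
$\lambda_m$, also $\crit(i)=\mu$. The first extender $E$ on the branch giving
$i$ has length above the cardinal $\zeta$, so
\[
\pi(j(\mu))=i(\mu)\geq\nu(E)\geq\zeta .
\]
Using $\pi\restr\zeta=\id$ again, we get $j(\mu)\geq\zeta=\tilde\sigma(\eta)$.
Thus $\iota_{0,\alpha}(\mu)\geq\eta>\mu$. Finally, $\iota_{0,\alpha}$ is the
identity below $\mu$, because $j$ is.
\end{proof}

\begin{lemma}\label{constant}
There is $\tau$ such that $\cof((\eta^+)^{K_Y})=\tau$ for cofinally many
cardinals $\eta$ of $K_Y$.
\end{lemma}

\begin{proof}
If $\cT=\cT_m$ for some $m$, let $C$ be the set of cardinals of $K_Y$ above
$\delta_m$. Otherwise let $C$ consist of the ordinals above $\kappa$ of the form
$\crit(\iota_{\alpha,\theta})$, where $\alpha<_\cT\theta$ and
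$(\alpha,\theta]_\cT$ has no drop. The main branch drops only finitely often.
So by Lemma \ref{tree} and (T1), $C$ is in either case a cofinal set of
cardinals of $K_Y$ above $\kappa$. For $\eta\in C$ and $\alpha=\alpha(\eta)$ we
have
\begin{equation}\tag{$*$}
\alpha\leq_\cT\theta,\qquad (\alpha,\theta]_\cT\text{ has no drop},\qquad
(\eta^+)^{\cM_\alpha}=(\eta^+)^{\cM_\theta}.
\end{equation}

\emph{Case 1: the hypothesis of Lemma \ref{project} holds for $\cM_\theta$ and
$\delta$.} Then that lemma gives the conclusion.

Suppose from now on that Case 1 fails. Then no proper initial segment of
$\cM_\theta$ of height at least $\delta$ projects below $\delta$, so
$\cM_\theta$ and $K_Y$ have the same cardinals below $\delta$. By $(*)$,
\[
(\eta^+)^{K_Y}=(\eta^+)^{\cM_{\alpha(\eta)}}\qquad\text{for all }\eta\in C.
\]

\emph{Case 2: $[0,\theta]_\cT$ drops.} Let $d$ be the degree of $\theta$. Since
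$\cM_\theta$ is $d$-sound and Case 1 fails, $\rho_d(\cM_\theta)\geq\delta$. Let
$\eta\in C$ and $\alpha=\alpha(\eta)$. By $(*)$, the branch $[0,\alpha]_\cT$
drops and $\alpha$ has degree $d$. Also $\eta<\rho_d(\cM_\alpha)$: we have just
seen this if $\alpha=\theta$, and otherwise it is part of (T1). By (T2), Lemma
\ref{sound} and (T1),
\[
\cof((\eta^+)^{K_Y})=\cof(\rho_d(\cM_\alpha))=\cof(\rho_d(\cM_\theta)).
\]
The last term does not depend on $\eta$.

\emph{Case 3: $[0,\theta]_\cT$ does not drop.} Let $\eta\in C$,
$\alpha=\alpha(\eta)$, $\iota=\iota_{0,\alpha}$ and
$\gamma=(\eta^+)^{K_Y}=(\eta^+)^{\cM_\alpha}$. By Lemma \ref{weasel}, $\iota$
has a critical point $\mu$ with $\mu<\eta\leq\iota(\mu)$. As
$0<_\cT\alpha\leq_\cT\theta$, we have $\mu=\crit(\iota_{0,\theta})$, which does
not depend on $\eta$. So it suffices to show that
$\cof(\gamma)=\cof((\mu^+)^N)$.

By (T3), each ordinal below $\gamma$ is $\iota(f)(a)$ for some $f\in N$ and
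$a\in[\eta]^{<\omega}$. Since $\eta\leq\iota(\mu)$ and
$\gamma\leq\iota((\mu^+)^N)$, we can take $f:[\mu]^{<\omega}\to(\mu^+)^N$. Then
$f\in N\|(\mu^+)^N$. For limit ordinals $\xi\in[\mu,(\mu^+)^N)$ put
\[
x_\xi:=\gamma\cap\{\iota(f)(a): f\in N\|\xi,\ a\in[\eta]^{<\omega}\}.
\]
These sets increase with $\xi$, and their union is $\gamma$. If $e\in N$ maps
$\mu$ onto $N\|\xi$, then $\iota(e)\restr\mu$ belongs to $\cM_\alpha$ and
enumerates the pointwise image of $N\|\xi$ under $\iota$. Hence $x_\xi$ belongs
to $\cM_\alpha$ and has size at most $\eta$ there. So $\xi\mapsto\sup x_\xi$ is
a nondecreasing cofinal map from a cofinal subset of $(\mu^+)^N$ into $\gamma$,
as required.
\end{proof}

Since $K$ has weak covering, Lemma \ref{constant} contradicts Lemma
\ref{diverge}.

\section{Towards projective determinacy}

It remains to start the induction, and the same hulls serve for this.

\begin{lemma}\label{sharp}
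$A^\#$ exists.
\end{lemma}

\begin{proof}
Suppose not. By Jensen's covering theorem \cite[Chapter 18]{Jech}, relativized
to $A$, each set $x$ of ordinals is contained in a set in $L(A)$ of size at most
$\card(x)+\lambda$. Hence $K:=L_\Omega(A)$ has weak covering. Let $Y$ be
divergent with $K\in Y$. By condensation, $K_Y=L_\delta(A)$. By Lemmas
\ref{project} and \ref{diverge}, no level of $L(A)$ of height at least $\delta$
projects below $\delta$. So $K_Y$ contains all subsets of $\kappa$ in $L(A)$,
and
\[
U:=\{x\in\mathcal{P}(\kappa)\cap L(A):\kappa\in\sigma(x)\}
\]
is a normal $L(A)$-ultrafilter on $\kappa$.

Let $x_r\in U$ for $r<\omega$. By Lemma \ref{closed}, the nonempty set
$\bigcap_r\sigma(x_r)$ belongs to $Y$. It therefore has an element in
$Y\cap\lambda^+=\kappa$, and this element lies in every $x_r$. It follows that
$\ult(L(A);U)$ is wellfounded. We obtain an elementary embedding of $L(A)$ into
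itself with critical point $\kappa>\lambda$. By Kunen's theorem
\cite[Chapter 18]{Jech}, $A^\#$ exists after all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bounded set $A\subseteq\Omega$ fixed in Section 2 was arbitrary. So Lemma
\ref{sharp} shows that $M_0^\#$ is defined on all bounded subsets of $\Omega$,
and Section 3 shows that if $M_n^\#$ is, then so is $M_{n+1}^\#$. This proves
the first assertion. The second follows by Theorem \ref{pd}.
\end{proof}

\section{Open Questions}

We used that $\Omega$ is a strong limit to obtain countably closed hulls and to
have room for the local core models below $\Omega$.

\begin{question}
Does $\LCC$ imply projective determinacy with no assumption on cardinal
arithmetic?
\end{question}

Adolf \cite{Adolf} asks whether his hypotheses give determinacy in
$L(\mathbb{R})$, and we do not settle this. Since only divergent structures
were needed above, one can ask the same about them.

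\begin{question}
Assume the GCH and the conclusion of Lemma \ref{exist} for all $k\geq1$ and all
$A\subseteq\lambda_k$. Is every set of reals in $L(\mathbb{R})$ determined?
\end{question}

\end{document}
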